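\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\title[Ultrametrics of branches by truncation]
{Ultrametrics of branches on arborescent singularities: a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a branch on a normal surface singularity whose good resolutions have trees as dual graphs. Garc\'{\i}a Barroso, Gonz\'alez P\'erez and Popescu-Pampu proved that $U_L(A,B)=(L\cdot A)(L\cdot B)/(A\cdot B)$ defines an ultrametric on the branches other than $L$. We give a short and self-contained proof of their theorem. Cut the total transform of $L$ at an edge of the dual tree, and intersect its compact part with the total transform of $A$. Adding the resulting equations along a path shows that $1/U_L(A,B)$ is the length of the common part of the paths from $L$ to $A$ and from $L$ to $B$, for explicit edge lengths. The same computation gives their upper bound for $U_L$, their description of its tree and their valuative interpretation of the dual tree.
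\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In 1985, P\l oski \cite{P85} found a property of triples of plane branches which may be stated as follows, $m_O$ being the multiplicity at the origin:

\begin{quotation}
{\em The quotient $m_O(A)\,m_O(B)/(A\cdot B)$ satisfies the ultrametric inequality on the set of branches of $(\C^2,0)$.}
\end{quotation}

Garc\'{\i}a Barroso, Gonz\'alez P\'erez and Popescu-Pampu \cite{GGP18} extended it to the \emph{arborescent} singularities, that is, to the normal surface singularities whose good resolutions have trees as dual graphs. They fix a branch $L$ and, using Mumford's rational intersection numbers, they set
\[
U_L(A,B):=\frac{(L\cdot A)\,(L\cdot B)}{A\cdot B}\quad\mbox{if }A\neq B,
\qquad U_L(A,A):=0.
\]
Their main result \cite[Theorem 85]{GGP18} is the following one (Theorem \ref{thm:main} below):

\begin{quotation}
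{\em For every branch $L$ on an arborescent singularity $S$, the function $U_L$ is an ultrametric on the set of all other branches of $S$.}
\end{quotation}

The proof in \cite{GGP18} studies the numbers $-\check E_u\cdot\check E_v$, where $(\check E_u)$ is the basis dual to the exceptional curves of a resolution. These numbers are positive by a lemma of Zariski, and a formula of Eisenbud and Neumann \cite[Lemma 20.2]{EN85} expresses them through determinants of subtrees. This gives a multiplicative identity between them. The Cauchy--Schwarz inequality and a logarithm turn that identity into an additive distance on the tree, from which the theorem follows.

A second proof was given by the same authors and Ruggiero in \cite{GGPR19}, and is surveyed in \cite{PP20}. It keeps the logarithmic distance and treats graphs with cycles as well. The determinants are replaced by an inequality of Gignac and Ruggiero \cite[Proposition 1.10]{GR21} and by its case of equality. These are obtained by applying a positivity lemma for obtuse bases to an auxiliary basis of divisors.

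\medskip

The proof given here needs no determinants, dual bases, auxiliary inequalities or logarithms. Its only input is the negative definiteness of the intersection form, which is already required in order to define $A\cdot B$. We compute $U_L$ directly (see Proposition \ref{prop:height}):

\begin{quotation}
{\em Consider the dual tree of an embedded resolution of $L+A+B$. Let $m_v$ be the coefficient of the vertex $v$ in the total transform of $L$. Then
\begin{equation}\label{eq:intro}
\frac{1}{U_L(A,B)}=\sum_{[uv]\,\subset\,[LA]\cap[LB]}\frac{1}{m_u\,m_v},
\end{equation}
the sum being taken over the edges common to the paths $[LA]$ and $[LB]$.}
\end{quotation}

Each term comes from one equation, which says that the total transform of $A$ is orthogonal to the part of the total transform of $L$ lying beyond the edge $[uv]$. The ultrametric inequality then holds because an edge shared by $[LA]$ and $[LC]$, and also by $[LB]$ and $[LC]$, is shared by $[LA]$ and $[LB]$.

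\medskip

Several ideas behind formula \eqref{eq:intro} come from earlier work. When $S$ and $L$ are smooth, it amounts to the expression of intersection numbers through \emph{skewness} due to Favre and Jonsson \cite{FJ04} (see also \cite[Section 7]{J15}, and \cite{S26} for skewness over any regular local ring of dimension two). It is then a form of the formula of Max Noether used in \cite[Section 4.3]{GGP18}. Edge lengths of the shape $1/(m_um_v)$ are used on singular surfaces in \cite{BFP22}. The quotients which we sum are analogs of the \emph{Hironaka quotients} of a pair of functions, whose growth on dual graphs was described by Maugendre and Michel \cite{MM17}.

The underlying linear algebra is also known. Rescaling the exceptional curves by the $m_v$, as in the usual proof of Zariski's lemma on fibres, turns the opposite of the intersection matrix into a principal submatrix of the Laplacian of a weighted tree. The inverse of such a matrix is given by lengths of common paths \cite{KNS96}, and its relation with ultrametrics is studied in \cite{DMS09, DMS16}. We use none of these results. Our contribution is the direct derivation of \eqref{eq:intro} by truncation, for arbitrary $L$ on an arbitrary arborescent singularity, and the resulting proof of the theorem.

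\medskip

Section \ref{sec:reminder} contains the definitions. The whole proof is in Section \ref{sec:proof}. In Section \ref{sec:cons} we recover the companion theorems of \cite{GGP18} by the same method. Section \ref{sec:persp} explains what changes when the dual graph has cycles.

\section{A reminder on Mumford's intersection numbers}
\label{sec:reminder}

In this section we fix the vocabulary and we recall Mumford's definition.

\medskip

Let $(S,O)$ be a germ of normal complex analytic surface, possibly smooth. A {\bf branch} on $S$ is a germ of irreducible formal curve. A resolution $\pi:\tilde S\to S$ is {\bf good} if $E:=\pi^{-1}(O)$ is a curve with simple normal crossings. We denote the components of $E$ by $(E_v)_{v\in\cV}$, and we call their rational linear combinations {\bf exceptional divisors}. The {\bf dual graph} of a curve with simple normal crossings has a vertex for each component and an edge for each point where two components meet.

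\begin{definition}
The singularity $S$ is {\bf arborescent} if the dual graph of $E$ is a tree.
\end{definition}

This does not depend on the good resolution. Indeed, any two of them are related by blow-ups of points, and a blow-up either subdivides an edge or attaches a leaf. The genera of the $E_v$ are arbitrary.

Every finite set of branches has an {\bf embedded resolution}: a good resolution on which their strict transforms are smooth, pairwise disjoint and transversal to $E$ at smooth points of $E$. If $A$ is one of these branches, we write $\tilde A$ for its strict transform and $E_{u(A)}$ for the component of $E$ which it meets.

The following theorem is due to Du Val and Mumford (see \cite{M61}).

\begin{theorem}\label{thm:negdef}
Every non-zero exceptional divisor $D$ satisfies $D\cdot D<0$.
\end{theorem}

The intersection form is therefore non-degenerate, which justifies the next definition \cite[II.b]{M61}.

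\begin{definition}\label{def:mumford}
The {\bf total transform} of a branch $A$ is the unique $\Q$-divisor
\[
\pi^*A=\tilde A+\sum_{w\in\cV}a_wE_w
\]
such that $\pi^*A\cdot E_w=0$ for all $w\in\cV$. The {\bf intersection number} of two distinct branches is $A\cdot B:=\pi^*A\cdot\pi^*B$. It is independent of $\pi$.
\end{definition}

On an embedded resolution of $A+B$, this number is a coefficient of $\pi^*A$:
\begin{equation}\label{eq:coef}
A\cdot B=\pi^*A\cdot\tilde B=a_{u(B)}.
\end{equation}

\section{The ultrametric of a branch as the inverse of a height}
\label{sec:proof}

In this section we prove formula \eqref{eq:intro} and the main theorem.

\subsection{The truncations of a total transform}

Let $S$ be arborescent. Fix a branch $L$, a finite set $\cF$ of other branches, and an embedded resolution $\pi$ of $\{L\}\cup\cF$. The dual graph $\Gamma$ of the preimage of these branches is a tree. Its set of vertices is $\{L\}\cup\cV\cup\cF$, and the vertices in $\{L\}\cup\cF$ are ends.

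\begin{notation}
We root $\Gamma$ at $L$. We write $v\preceq w$ if $v$ lies on the path $[Lw]$, and $v\wedge w$ for the last vertex common to $[Lv]$ and $[Lw]$. For $v\in\cV$, let $v^-\in\cV\cup\{L\}$ be the neighbor of $v$ on $[Lv]$. We write
\[
\pi^*L=\tilde L+\sum_{w\in\cV}m_wE_w,\qquad m_L:=1.
\]
By \eqref{eq:coef}, one has $m_{u(A)}=L\cdot A$ for every $A\in\cF$.
\end{notation}

\begin{definition}
The {\bf truncation} of $\pi^*L$ at $v\in\cV$ is the exceptional divisor
\[
D_v:=\sum_{w\in\cV,\ w\succeq v}m_wE_w .
\]
\end{definition}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (-3,0)--(0,0); \draw (-1.5,0)--(-1.5,1);
\draw[dashed] (0,0)--(2,0);
\draw[very thick] (2,0)--(3.2,0.7); \draw[very thick] (2,0)--(3.2,-0.7);
\draw[->] (3.2,0.7)--(4.6,0.7); \draw[->] (-3,0)--(-4,0);
\foreach \p in {(-3,0),(-1.5,0),(-1.5,1),(0,0),(2,0),(3.2,0.7),(3.2,-0.7)}
  \fill \p circle (2pt);
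\node[left] at (-4,0) {$L$}; \node[right] at (4.6,0.7) {$A$};
\node[above] at (0,0) {$v^-$}; \node[above] at (2,0) {$v$};
\node at (-1.8,-1.2) {$\pi^*L-D_v$}; \node at (2.7,-1.2) {$D_v$};
\end{tikzpicture}
\caption{Cutting the total transform of $L$ at the edge $[v^-v]$.}
\label{fig:cut}
\end{figure}

\begin{lemma}\label{lem:cut}
Let $v\in\cV$ and let $X=\sum_{w\in\cV}x_wE_w$ be an exceptional divisor. Set $x_L:=0$. Then
\[
D_v\cdot X=m_v\,x_{v^-}-m_{v^-}\,x_v .
\]
\end{lemma}

\begin{proof}
By linearity we may take $X=E_w$. Removing the edge $[v^-v]$ splits the tree in two parts (see Figure \ref{fig:cut}). The part containing $v$ carries $D_v$, and the part containing $v^-$ carries $\pi^*L-D_v$.

If $w$ is on the side of $v^-$, then $D_v\cdot E_w$ equals $m_v$ when $w=v^-$, and $0$ otherwise. If $w$ is on the side of $v$, then $\pi^*L\cdot E_w=0$ gives $D_v\cdot E_w=-(\pi^*L-D_v)\cdot E_w$. This equals $-m_{v^-}$ when $w=v$, and $0$ otherwise.
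\end{proof}

The positivity of the $m_v$ is classical, but it also follows from the lemma.

\begin{corollary}\label{cor:pos}
One has $m_v>0$ for all $v\in\cV$.
\end{corollary}

\begin{proof}
We use induction from the root, where $m_L=1$. If $m_{v^-}>0$, then $D_v\neq0$, since $D_v\cdot E_v=-m_{v^-}$. Hence $-m_{v^-}m_v=D_v\cdot D_v<0$.
\end{proof}

\subsection{The height formula and the main theorem}

\begin{definition}
The {\bf height} of a vertex $u\in\cV$ is
\[
h(u):=\sum_{v\in\cV,\ v\preceq u}\frac{1}{m_{v^-}\,m_v}.
\]
\end{definition}

By Corollary \ref{cor:pos}, the function $h$ is positive and strictly increasing on $(\cV,\preceq)$.

\begin{proposition}\label{prop:height}
Let $A\in\cF$, with $\pi^*A=\tilde A+\sum_{w\in\cV}a_wE_w$. For all $u\in\cV$,
\begin{equation}\label{eq:au}
a_u=(L\cdot A)\;m_u\;h(u\wedge A).
\end{equation}
Consequently, for all $B\in\cF\setminus\{A\}$,
\begin{equation}\label{eq:AB}
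A\cdot B=(L\cdot A)\,(L\cdot B)\;h(A\wedge B).
\end{equation}
\end{proposition}

\begin{proof}
Set $a_L:=0$ and let $v\in\cV$. As $D_v$ is exceptional, Lemma \ref{lem:cut} gives
\[
0=D_v\cdot\pi^*A=D_v\cdot\tilde A+m_v\,a_{v^-}-m_{v^-}\,a_v .
\]
The number $D_v\cdot\tilde A$ is the coefficient of $E_{u(A)}$ in $D_v$. It equals $m_{u(A)}=L\cdot A$ if $v\preceq A$, and $0$ otherwise. Dividing by $m_{v^-}m_v$, we get
\[
\frac{a_v}{m_v}-\frac{a_{v^-}}{m_{v^-}}=
\begin{cases}
\dfrac{L\cdot A}{m_{v^-}\,m_v}&\mbox{if }v\preceq A,\\[2ex]
0&\mbox{otherwise.}
\end{cases}
\]
Summing over the vertices $v\in\cV$ of the path $[Lu]$ gives \eqref{eq:au}. For $u=u(B)$ one has $a_u=A\cdot B$, $m_u=L\cdot B$ and $u\wedge A=A\wedge B$, which gives \eqref{eq:AB}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be any branch on an arborescent singularity $S$. Then $U_L$ is an ultrametric on the set of branches of $S$ different from $L$.
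\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:height} to a set $\cF=\{A,B,C\}$ of three distinct branches different from $L$. Since $L\cdot A=m_{u(A)}>0$, and likewise for $B$ and $C$, it shows that $U_L(A,B)=1/h(A\wedge B)$, and likewise for the other pairs. So $U_L$ is well defined, symmetric and positive off the diagonal.

The vertices $A\wedge C$ and $B\wedge C$ both lie on $[LC]$, so they are comparable. Exchanging $A$ and $B$ if necessary, assume that $A\wedge C\preceq B\wedge C$. Then $A\wedge C$ precedes both $A$ and $B$, hence $A\wedge C\preceq A\wedge B$. As $h$ is increasing,
\[
U_L(A,B)\leq U_L(A,C)\leq\max\{U_L(A,C),\,U_L(B,C)\}.
\]
When two of the three branches coincide, this inequality between the outer terms is trivial.
\end{proof}

\begin{remark}
The proof applies unchanged over an algebraically closed field of any characteristic, where Theorem \ref{thm:negdef} holds by \cite[Lemma 14.1]{L69}.
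\end{remark}

\begin{example}
We take the tree used as an example in \cite[Section 4]{GGP18}. The curve $E_1$ meets $E_2,E_3,E_4$, and the curve $E_2$ also meets $E_5,E_6$. All self-intersections are $-2$, except $E_6\cdot E_6=-3$. If $\tilde L$ meets $E_1$, then
\[
(m_1,\dots,m_6)=\left(7,\ 6,\ \tfrac72,\ \tfrac72,\ 3,\ 2\right).
\]
The heights of the two nodes are $h(1)=\frac17$ and $h(2)=\frac17+\frac1{42}=\frac16$. We recover the values $7$ and $6$ of $U_L$, obtained there from determinants.
\end{example}

\section{The associated trees and the valuative order}
\label{sec:cons}

In this section we deduce the other main results of \cite{GGP18}. It is not needed for Theorem \ref{thm:main}. We keep the notations of Section \ref{sec:proof} and we set $l:=u(L)$.

\subsection{The upper bound and the tree of balls}

Let $(\check E_u)_{u\in\cV}$ be the exceptional divisors defined by $\check E_u\cdot E_w=\delta_{uw}$. The exceptional part of $\pi^*L$ is $-\check E_l$, so that $m_u=-\check E_u\cdot\check E_l$. Given $w\in\cV$, add to $\cF$ a branch $A$ whose strict transform is smooth and transversal to $E_w$ at a general point. The exceptional part of $\pi^*A$ is $-\check E_w$, and \eqref{eq:au} becomes
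\begin{equation}\label{eq:inverse}
-\check E_u\cdot\check E_w=m_u\,m_w\,h(u\wedge w).
\end{equation}

\begin{remark}
As $h(v\wedge w)\leq h(v)$, with equality exactly when $v\in[lw]$, formula \eqref{eq:inverse} shows that
\[
(-\check E_l\cdot\check E_v)(-\check E_v\cdot\check E_w)\leq(-\check E_v\cdot\check E_v)(-\check E_l\cdot\check E_w),
\]
with the same case of equality. Since $L$ may be chosen to meet any component of $E$, this recovers both the multiplicative identity of \cite{GGP18} and, for trees, the inequality of \cite{GR21}.
\end{remark}

\begin{corollary}
For distinct $A,B\in\cF$, one has $U_L(A,B)\leq-\check E_l\cdot\check E_l$, with equality if and only if $l\in[u(A)\,u(B)]$.
\end{corollary}

\begin{proof}
The vertex $l$ is the least element of $\cV$, and $1/h(l)=m_l=-\check E_l\cdot\check E_l$. So the inequality holds, with equality if and only if $A\wedge B=l$. Finally, $A\wedge B$ is the least vertex of the path $[u(A)\,u(B)]$.
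\end{proof}

Assume that $\cF\neq\emptyset$. Following \cite{GGP18}, the {\bf interior-rooted tree} of $(\cF,U_L)$ is the Hasse diagram of its closed balls, ordered by reverse inclusion. The {\bf end-rooted tree} is obtained by joining a new root to the ball $\cF$. The {\bf convex hull} of a set of vertices of $\Gamma$ is the union of the paths between them. The next statement is \cite[Theorem 87]{GGP18}.

\begin{corollary}
After suppressing non-root vertices of valency two, the convex hull of $\{L\}\cup\cF$ in $\Gamma$, rooted at $L$, is isomorphic to the end-rooted tree of $(\cF,U_L)$. The isomorphism respects the leaves and sends the convex hull of $\cF$ to the interior-rooted tree.
\end{corollary}

\begin{proof}
Set $h(A):=\infty$ for $A\in\cF$, so that $U_L(A,B)=1/h(A\wedge B)$ even when $A=B$. For a vertex $v\neq L$, let $\cF_v:=\{B\in\cF\mid v\preceq B\}$. The closed ball with center $A$ and radius $r\geq0$ is $\cF_v$, where $v$ is the first vertex after $L$ on $[LA]$ such that $1/h(v)\leq r$. Since $h$ is strictly increasing, every vertex after $L$ on $[LA]$ occurs for some $r$. Thus the closed balls are the non-empty sets $\cF_v$.

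Let $\cN:=\{A\wedge B\mid A,B\in\cF\}$. The infimum $w$ of a non-empty set $\cF_v$ belongs to $\cN$ and satisfies $\cF_w=\cF_v$. Moreover, $w=v$ if $v\in\cN$. Hence $v\mapsto\cF_v$ is an isomorphism from $(\cN,\preceq)$ to the poset of closed balls.

Now $\cN$ consists of $\cF$ and of the vertices of valency at least three in the convex hull of $\{L\}\cup\cF$. Its Hasse diagram is therefore homeomorphic to the convex hull of $\cF$. The additional edge corresponds to the path from $L$ to the infimum of $\cF$.
\end{proof}

\begin{remark}
Suppose that the generic hyperplane section of $S$ is a branch. Given three branches, take for $L$ such a section transversal to them. Its intersection numbers with them are their multiplicities. As observed in \cite{GGP18}, Theorem \ref{thm:main} then shows that $m_O(A)\,m_O(B)/(A\cdot B)$ defines an ultrametric. This includes P\l oski's theorem.
\end{remark}

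\subsection{The valuative order}

Let $\cO$ be the local ring of $S$, and let $Z_f$ be the divisor of $f\in\cO$. For $u\in\cV$ and $A\in\cF$, set
\[
\mathrm{ord}^L_u(f):=\frac{\mathrm{ord}_{E_u}(f\circ\pi)}{m_u},\qquad
\mathrm{int}^L_A(f):=\frac{A\cdot Z_f}{L\cdot A},
\]
the second number being $\infty$ if $f$ vanishes on $A$. These functions on $\cO$ are compared pointwise.

To produce elements of $\cO$ we need one classical fact (see \cite[Section 1.7]{Laz04}). If an exceptional divisor $X$ satisfies $X\cdot E_w<0$ for all $w\in\cV$, then $-X$ is $\pi$-ample. Thus, for some $n\geq1$, the divisor $nX$ is integral and $\cO_{\tilde S}(-nX)$ is generated near $E$ by its global sections.

\begin{theorem}[{\cite[Section 5.2]{GGP18}}]
Let $u,v\in\cV$ and $A\in\cF$. Then:
\begin{enumerate}
\item $\mathrm{ord}^L_u\leq\mathrm{ord}^L_v$ if and only if $u\preceq v$;
\item $\mathrm{ord}^L_u\leq\mathrm{int}^L_A$ if and only if $u\preceq A$.
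\end{enumerate}
\end{theorem}

\begin{proof}
For $f\neq0$, write the divisor of $f\circ\pi$ as $X+\tilde Z_f$, where $X=\sum x_wE_w$ is exceptional and $\tilde Z_f$ is the strict transform of $Z_f$. For $w\in\cV\setminus\{l\}$, the divisor $D_w$ is effective, so $D_w\cdot X=-D_w\cdot\tilde Z_f\leq0$. By Lemma \ref{lem:cut}, this says that $\mathrm{ord}^L_{w^-}(f)\leq\mathrm{ord}^L_w(f)$. Furthermore, $A\cdot Z_f=x_{u(A)}+\tilde A\cdot\tilde Z_f$ and $L\cdot A=m_{u(A)}$. Hence $\mathrm{ord}^L_{u(A)}(f)\leq\mathrm{int}^L_A(f)$, with equality if $\tilde Z_f$ avoids the point $\tilde A\cap E$. This proves that both conditions are sufficient.

Conversely, assume that $u\not\preceq v$, so that $h(u)>h(u\wedge v)$. By \eqref{eq:inverse}, the coefficients of $-\check E_u$ satisfy $x_u/m_u>x_v/m_v$. For a small rational $\epsilon>0$, so do those of $X:=-\check E_u-\epsilon\sum_w\check E_w$, and $X\cdot E_w<0$ for all $w$. Choose $n$ as above. By normality, a general section of $\cO_{\tilde S}(-nX)$ is a function $f\in\cO$. The divisor of $f\circ\pi$ has exceptional part $nX$, and $\tilde Z_f$ avoids $\tilde A\cap E$. Therefore $\mathrm{ord}^L_u(f)>\mathrm{ord}^L_v(f)$, which proves (1). If $u\not\preceq A$, the same argument with $v=u(A)$ gives $\mathrm{ord}^L_u(f)>\mathrm{int}^L_A(f)$, which proves (2).
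\end{proof}

\section{A perspective on graphs with cycles}
\label{sec:persp}

In this section we indicate why the argument is specific to trees.

\medskip

On any normal surface singularity, one may truncate $\pi^*L$ to an arbitrary subset $W\subset\cV$. Intersecting with $\pi^*A$ gives, as before,
\[
\sum_{[uv]}(m_u\,a_v-m_v\,a_u)=
\begin{cases}
L\cdot A&\mbox{if }u(A)\in W,\\
0&\mbox{otherwise,}
\end{cases}
\]
where the sum is over the edges joining a vertex $v\in W$ to a vertex $u$ of $(\cV\cup\{L\})\setminus W$. This is Kirchhoff's law for a current of intensity $L\cdot A$ between $L$ and $A$. In a tree each edge is a cut, so the law determines the current on it. Along a cycle the current can split, and formula \eqref{eq:intro} has no reason to persist. In fact, $U_L$ is never an ultrametric on the set of all branches other than $L$ when $S$ is not arborescent \cite[Theorem A]{GGPR19}.

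\end{document}
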